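\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mcl}{\mathcal}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Transversality for the Multiply Covered Holomorphic Curves of a
Symplectization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for a generic translation invariant almost complex
structure on the symplectization of a closed nondegenerate contact
manifold, the branched covers of nontrivial immersed holomorphic curves
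are stratified by the representations of the deck group on the kernel
and cokernel of their normal operators. The stratum with kernel $K$ and
cokernel $C$ has codimension $\dim\Hom_G(K,C)$. There is no restriction
on the dimension, the genus or the degree. This gives a necessary and
sufficient index condition for the regular covers to be dense, and a
formula for the obstruction space of every unbranched cover of a curve
of index one. If the Reeb orbits are hyperbolic then all unbranched
covers of these immersed curves are regular, and in contact dimension at
least seven the planes of index one are super-rigid. Translation
invariance restricts the available perturbations. We compensate by
showing that whenever a first variation vanishes, the second variation
has infinite rank.
\end{abstract}

\section*{Introduction}

Let $M$ be a closed manifold of dimension $2n-1\ge3$ with a contact form
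$\lambda$, contact distribution $\xi$ and Reeb field $R$. Assume that all
closed Reeb orbits, including the iterated ones, are nondegenerate. Let
$\mcl J$ be the space of smooth complex structures on $\xi$ compatible
with $d\lambda$. Each $J\in\mcl J$ extends by $J\partial_s=R$ to an
$\R$-invariant almost complex structure on $W=\R\times M$. The symplectic
field theory of Eliashberg, Givental and Hofer~[2000] counts punctured
$J$-holomorphic curves in $W$. Dragnev~[2004] proved that for generic $J$
the simple curves are regular, meaning that their linearized equations
are surjective. Multiple covers need not be regular for any $J$, and the
problem is to determine what does hold for them generically.

When $n=2$ much can be deduced from the automatic transversality
criterion of Wendl~[2010], as in the construction of cylindrical contact
homology by Hutchings and Nelson~[2016], and Hutchings and
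Taubes~[2009] use obstruction bundles over the branched covers of trivial
cylinders. These arguments depend on the normal bundle being a line
bundle. For \emph{closed} curves, following work of Taubes~[1996],
Eftekhary~[2016] and Gerig and Wendl~[2017], the problem was solved by
Wendl~[2023], who stratified the multiple covers using representations of
their deck groups and deduced the super-rigidity conjecture in dimensions
six and higher. Doan and Walpuski~[2023] have put that theory in an
abstract form. Its key step is to show that a local property of the
normal operator, Petri's condition, holds after a generic zeroth order
perturbation. In a symplectization most of those perturbations are
forbidden. The field $\partial_s$ solves the linearized equation for
every $J\in\mcl J$, so every perturbation that preserves the curve
annihilates it. Relative to such perturbations the local Petri condition
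is always false. To our knowledge the corresponding stratification
theorem for symplectizations has remained open.

We define the \emph{type} of a Galois cover with group $G$ to be the pair
$(K,C)$ of isomorphism classes of the representations of $G$ on the
kernel and cokernel of its normal operator. Our main result,
Theorem~\ref{main}, says that for generic $J\in\mcl J$ the covers of type
$(K,C)$ form a submanifold of codimension $\dim\Hom_G(K,C)$. The
underlying simple curve is assumed to be immersed and not a trivial
cylinder. Generically the first assumption is automatic up to index
$2n-2$, and so in particular in indices one and two.

Suppose for example that $\dim M=5$ and that $v$ is a simple cylinder of
index one. Let its positive orbit be hyperbolic, and let its negative
orbit be elliptic with both rotation numbers in $(\frac12,\frac34)$
modulo one. The fourfold cover of $v$ has index two, but it is not
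regular, because the double cover has index zero and still admits
translations. \emph{For generic $J$ this is the only obstruction: the
fourfold cover has a kernel of dimension exactly three and a cokernel of
dimension exactly one.} Theorem~\ref{rigid} gives such a formula for every
unbranched cover of a curve of index one.

For a second example, suppose that all closed orbits are hyperbolic and
none is contractible, as for the geodesic flow of a closed negatively
curved manifold. \emph{Then, in every dimension, a generic $\R$-invariant
$J$ makes all nontrivial cylinders of index at most two regular, whether
they are simple or not.} This is the transversality assumed in the
classical definition of the cylindrical contact homology differential.

The paper is arranged as follows. Section~\ref{type} computes the
equivariant index and gives local equations for the covers of a given
type. It follows the scheme of Wendl~[2023], with additional terms from
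the punctures. Section~\ref{trans} contains the new step: where these
equations fail to be transversal, their Hessian with respect to $J$ is a
pseudodifferential operator with nonzero symbol
(Proposition~\ref{hessian}). Theorem~\ref{main} follows from this and
Sard's theorem. Section~\ref{appl} derives the results on regularity and
super-rigidity (Theorems~\ref{dense}, \ref{rigid} and~\ref{hyp}).

\section{The Type of a Multiple Cover}\label{type}

A \emph{curve} is a nonconstant asymptotically cylindrical
$J$-holomorphic map $v=(v_\R,v_M):(\dot\Sigma,j)\to W$, where
$\dot\Sigma=\Sigma\setminus\Gamma$ is a connected closed Riemann surface
with finitely many punctures. Put $\epsilon_q=\pm1$ according to the sign
of $q\in\Gamma$, and let $\gamma_q$ be the asymptotic orbit at $q$. The
curve is \emph{nontrivial} if $v_M$ does not lie in a Reeb orbit. From now
on, simple curves are understood to be nontrivial. We write $\ind(v)$ for
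the expected dimension of the moduli space, before dividing by $\R$, and
$\pi_\xi$ for the projection $TW\to\xi$ along $\partial_s$ and $R$. A
statement holds for \emph{generic} $J$ if it holds on a residual subset
of $\mcl J$ in the $C^\infty$ topology.

With respect to a symmetric connection, the linearized Cauchy--Riemann
operator is
\begin{equation}\label{lin}
\mathbf D_v\eta=\nabla\eta+J\circ\nabla\eta\circ j
 +(\nabla_\eta J)\circ dv\circ j .
\end{equation}
If $v$ is immersed, this induces a real linear Cauchy--Riemann operator
on $N=v^*TW/T\dot\Sigma$, the \emph{normal operator}
\[
D_v:W^{1,2}(N)\to L^2(\Lambda^{0,1}\otimes N).
\]
We will use three known facts.
\begin{enumerate}
\item[(A)] For generic $J$ every simple curve is regular (Dragnev~[2004];
see also Bourgeois~[2006]).
\item[(B)] If $v$ is simple, then on an open dense set of points
$z\in\dot\Sigma$ we have $\pi_\xi dv(z)\ne0$ and
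$v_M^{-1}(v_M(z))=\{z\}$, and $v_M(z)$ lies on no asymptotic orbit of $v$
(Dragnev~[2004]; see also Wendl~[2016], Lecture~8).
\item[(C)] If $v$ is immersed then $D_v$ is Fredholm of index $\ind(v)$,
and its asymptotic operators are those of the orbits $\gamma_q$. If
$\varphi$ is a proper holomorphic branched cover of $\dot\Sigma$, then
the cokernel of the linearized problem at $v\circ\varphi$, with
variations of the domain included, is isomorphic to
$\coker\varphi^*D_v$ (Wendl~[2010]).
\end{enumerate}

Fix a genus, a collection of asymptotic orbits, an index, an integer
$r\ge0$ and a finite group $G$. Let $\mcl C_J$ be the space of
isomorphism classes of triples $(v,\Theta,\varphi)$. Here $v$ is a simple
immersed curve with the given data, $\Theta\subset\dot\Sigma$ is an
ordered set of $r$ distinct points, and $\varphi:\Sigma'\to\Sigma$ is a
connected Galois cover, unbranched outside $\Gamma\cup\Theta$, whose deck
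group is identified with $G$. We put
$\dot\Sigma'=\varphi^{-1}(\dot\Sigma)$. Forgetting $\varphi$ is a finite
covering map, so for $J$ as in~(A) the space $\mcl C_J$ is a manifold of
dimension $\ind(v)+2r$. Translation acts on it with one dimensional
orbits.

The operator $D=\varphi^*D_v$ is $G$-equivariant. The \emph{type} of the
triple is the pair of isomorphism classes of the representations
$K=\ker D$ and $C=\coker D$. We denote the set of triples of this type by
$\mcl C_J(K,C)$. For an irreducible real representation $V$ of $G$, let
$k_V$ and $c_V$ be its multiplicities in $K$ and $C$, and put
\[
t_V=\dim_\R\End_G(V),\qquad i_V=t_V(k_V-c_V).
\]
Thus $\dim\Hom_G(K,C)=\sum_Vt_Vk_Vc_V$.

Nothing is lost by considering Galois covers. Every connected cover has
the form $\varphi_H:\Sigma'/H\to\Sigma$ for a Galois cover $\varphi$ and a
subgroup $H\subset G$. Invariant solutions of $D$ and of its transpose
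descend to $\Sigma'/H$, with removable singularities at the branch points.
Hence
\begin{equation}\label{inv}
\ker\varphi_H^*D_v\cong K^H,\qquad \coker\varphi_H^*D_v\cong C^H.
\end{equation}
In particular $C^G=0$ if $v$ is regular.

To compute $i_V$ we need the index function of Bott~[1956] and
Long~[2002], in the following form. Let $\Psi(t)$, $0\le t\le1$, be the
linearized Reeb flow along a closed orbit $\gamma$ in a unitary
trivialization of $\xi$, and let $\mathrm{Rot}(\theta)$ be the rotation
of $\R^2$ through $\theta$. If $e^{i\theta}$ is not an eigenvalue of
$\Psi(1)$, set
\[
\beta_\gamma(e^{i\theta})=
\tfrac12\mu_{CZ}\bigl(\Psi(t)\otimes\mathrm{Rot}(t\theta)\bigr)
-\mu_{CZ}(\Psi).
\]
A loop of real orthogonal matrices has Maslov index zero, so this depends
only on $e^{i\theta}$. It is independent of the trivialization, locally
constant, invariant under conjugation and zero at $1$. By nondegeneracy it
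is defined at all roots of unity. If $\gamma$ is \emph{hyperbolic}, that
is, if $\Psi(1)$ has no eigenvalue on the unit circle, then
$\beta_\gamma=0$.

\begin{proposition}\label{index}
Let $g_q\in G$ be the monodromy of $\varphi$ around
$q\in\Gamma\cup\Theta$. Then
\[
i_V=\dim V\cdot\ind(v)
+\sum_{q\in\Gamma}\epsilon_q\sum_{\omega}\beta_{\gamma_q}(\omega)
-(n-1)\sum_{q\in\Theta}\codim V^{g_q},
\]
where $\omega$ runs through the eigenvalues of $g_q$ on $V\otimes\C$,
with multiplicity.
\end{proposition}

\begin{proof}
Put $d=\dim V$. Let $\mcl V$ be the flat Euclidean bundle over
$\dot\Sigma\setminus\Theta$ associated to $V\oplus V$. It is orientable
and the base is not compact, so it has an orthonormal trivialization.
Choose one, and choose a unitary trivialization of $N$. After a compact
perturbation, which does not change $i_V$, we may assume that $D_v$ is
complex linear near $\Theta$. Twisting by the flat connection gives a
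Cauchy--Riemann operator on $N\otimes_\R\mcl V$.

Near $q\in\Theta$ take a holomorphic coordinate $z$ and a multivalued flat
frame $e_l$ of $\mcl V\otimes\C$ with monodromies $e^{-2\pi i\theta_l}$,
where $0\le\theta_l<1$. Extend $\mcl V\otimes\C$ over $q$ using the frame
$z^{\theta_l}e_l$. Holomorphic sections of this extension, and holomorphic
one-forms with values in its dual, are exactly the equivariant ones on the
cover. So the extended twisted operator has index $2i_V$. The eigenvalues
of $g_q$ are invariant under conjugation, and therefore
$\sum_l\theta_l=\codim V^{g_q}$. The point $q$ thus contributes
$-(n-1)\codim V^{g_q}$ to the relative first Chern number.

On the end at $q\in\Gamma$, change the trivialization of $\mcl V$ by a
loop in $SO(2d)$ so that parallel transport becomes a sum of uniform
rotations, one for each $\omega$. This does not alter the
Conley--Zehnder index of the twisted asymptotic operator, which is
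consequently $2\sum_\omega(\mu_{CZ}(\gamma_q)+\beta_{\gamma_q}(\omega))$.
Now apply the Riemann--Roch formula of Schwarz~[1995],
\[
\text{index}=\text{rank}\cdot\chi(\dot\Sigma)+2c_1
 +\sum_{q\in\Gamma}\epsilon_q\,\mu_{CZ}(q),
\]
to the twisted operator and to $D_v$, and compare the results.
\end{proof}

We next allow $J$ to vary. Let $\mcl S_J$ be the bundle of infinitesimally
symplectic endomorphisms of $\xi$ that anticommute with $J$. The maps
\[
Y\mapsto J_Y=(1+\tfrac12JY)\,J\,(1+\tfrac12JY)^{-1}=J+Y+O(Y^2),
\qquad Y\in C^\infty(\mcl S_J),
\]
are charts of $\mcl J$ modelled on separable Fr\'echet spaces. A map on
such a space is called smooth if all its iterated directional derivatives
exist and are jointly continuous.

Suppose that $v_0$ is a regular simple $J_0$-holomorphic curve with marked
points $\Theta$. Fix the surface and the points $\Gamma\cup\Theta$, and
choose a Teichm\"uller slice of complex structures $j$ that agree near
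these points. If the domain has a positive dimensional automorphism group,
choose also a slice to its action. The usual implicit function theorem in
weighted Sobolev spaces (Dragnev~[2004], Wendl~[2016]) parametrizes the
nearby pairs of a structure and a curve smoothly by
\begin{equation}\label{chart}
x=(J,b)\in\mcl U\times B,\qquad
\mcl U\subset\mcl J\text{ open},\quad
B\subset\R^{\ind(v_0)+2r}\text{ open}.
\end{equation}
The coordinate $b$ is a projection onto the kernel of the linearization at
$v_0$, so it is a function of $(j,v)$ alone. The space of all such pairs
is second countable.

If $v_0$ is immersed, fix the cover $\varphi$ as a smooth map. Identify the
bundles $N$ and $\Lambda^{0,1}\otimes N$ with those of $v_0$, using
isomorphisms that depend only on $j$, $v$ and the values of $J$ along $v$.
Then $D_x=\varphi^*D_v$ is a smooth family of equivariant Fredholm
operators between fixed spaces.

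Let $K$ be the kernel at the center of the chart, and realize $C$ as the
orthogonal complement of the image there. Both consist of smooth sections.
Let $R_+$ be the $L^2$ projection onto $K$, and $R_-$ the inclusion of
$C$. After shrinking the chart, we can define equivariant operators by
\begin{equation}\label{grushin}
\begin{pmatrix}D_x&R_-\\R_+&0\end{pmatrix}^{-1}
=\begin{pmatrix}Q&\iota\\ \rho&\Phi(x)\end{pmatrix}
:L^2\oplus K\to W^{1,2}\oplus C.
\end{equation}

\begin{proposition}\label{local}
The triples of type $(K,C)$ in the chart are the zeros of the smooth map
$\Phi:\mcl U\times B\to\Hom_G(K,C)$. At any zero $x$:
\begin{enumerate}
\item $\iota$ is an isomorphism onto $\ker D_x$, and $\rho$ induces an
isomorphism $\coker D_x\to C$;
\item replacing $D_x$ by $D_x+A$ in~\eqref{grushin} replaces $\Phi(x)$ by
\[
-\rho A\iota+\rho AQA\iota+O(\|A\|^3);
\]
\item $Q$ is a classical pseudodifferential operator of order $-1$ on
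$\dot\Sigma'$, whose principal symbol is inverse to that of $D_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiplying out~\eqref{grushin} shows that $\iota$ identifies
$\ker\Phi(x)$ with $\ker D_x$, and that $\rho$ identifies $\coker D_x$
with $\coker\Phi(x)$. This gives the first assertion and part~1. Part~2 is
the Neumann series. For part~3, the operators $1-D_xQ=R_-\rho$ and
$1-QD_x=\iota R_+$ have smooth kernels. By elliptic regularity $Q$ maps
$C_c^\infty$ continuously to $C^\infty$. If $Q_0$ is a properly supported
parametrix of $D_x$, it follows that
$Q-Q_0=Q(1-D_xQ_0)+(QD_x-1)Q_0$ has a smooth kernel.
\end{proof}

\section{Transversal Covers}\label{trans}

In this section we show that, for generic $J$, the equations of
Proposition~\ref{local} cut out every type transversally.

\begin{definition}
A triple in $\mcl C_J(K,C)$ is {\bfseries transversal} if, in a chart as
above, it is a zero of $\Phi(J,\cdot)$ at which the derivative is
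surjective.
\end{definition}

The usual argument would require $\Phi$ to be a submersion in $(J,b)$. The
second part of the next lemma replaces this by a condition on second
derivatives. The principle that a failure of transversality in infinite
codimension is harmless is found in Henry~[2005], who also uses high
frequency arguments to exclude operators of finite rank. It is central to
Wendl~[2023], where the codimension is estimated in spaces of jets.

\begin{lemma}\label{sard}
Let $\mathbb F$ be a separable Fr\'echet space, let
$O\subset\mathbb F\times\R^m$ be open, and let $f:O\to\R^e$ be smooth.
Write the points of $O$ as $(J,b)$.
\begin{enumerate}
\item For $J$ outside a meager set, $d_bf$ is surjective at every zero
$(J,b)$ at which $df$ is surjective.
\item Suppose that whenever $f(x)=0$ and $\tau$ is a nonzero linear
functional with $d(\tau f)(x)=0$, the Hessian of $\tau f$ at $x$ has
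infinite rank. Then, for $J$ outside a meager set, $d_bf$ is surjective at
every zero $(J,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A zero at which $df$ is surjective has a neighborhood $\mcl U'\times B'$,
with $\mcl U'$ open and $B'$ a compact ball, on which $df$ is surjective
when restricted to $\mathbb F_0\times\R^m$, for some fixed finite
dimensional $\mathbb F_0\subset\mathbb F$. The set of $J\in\mcl U'$ for
which $f(J,\cdot)$ has only regular zeros in $B'$ is open. It is dense by
Sard's theorem, applied on the translates of $\mathbb F_0$. Countably many
such neighborhoods suffice, which proves part~1.

For part~2, let $X$ be the set of pairs $(x,\tau)$ with $f(x)=0$,
$\tau\ne0$ and $d(\tau f)(x)=0$. Given a point of $X$, choose vectors
$w_1,\dots,w_l$, with $l>m+e$, for which the matrix of the Hessian is
invertible. The map
\[
(J,b,\tau)\mapsto\bigl(\partial_{w_1}(\tau f),\dots,
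 \partial_{w_l}(\tau f)\bigr)\in\R^l
\]
vanishes on $X$ and is a submersion near the given point. Its derivative
in $(b,\tau)$ cannot be surjective. By part~1, its zeros in that
neighborhood project to a meager subset of $\mathbb F$. Covering $X$ by
countably many neighborhoods shows that its projection is meager. Over the
remaining $J$, the derivative $df$ is surjective at all zeros, and part~1
applies again.
\end{proof}

We now find the perturbations of the normal operator that can be produced
within $\mcl J$. Let $v$ be simple and immersed, and let $\eta_0$ be the
section of $N$ determined by $\partial_s$. Translation invariance gives
$D_v\eta_0=0$. Where $\eta_0\ne0$, let $p:N\to N/\R\eta_0$ be the quotient
map.

\begin{lemma}\label{perturb}
There is a disc $U\subset\dot\Sigma\setminus\Theta$, on which $\eta_0$ has
no zeros, with the following property. For every smooth real linear bundle
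map $a:N/\R\eta_0\to\Lambda^{0,1}\otimes N$ with compact support in $U$,
there is a $Y\in C^\infty(\mcl S_J)$ which vanishes on the image of $v_M$
and for which the normal operator of $v$ with respect to $J_{tY}$ is
$D_v+t\,ap$, for all small $t$. Linear combinations of such sections $Y$
give the corresponding linear combinations of the maps $ap$.
\end{lemma}

\begin{proof}
Where $\pi_\xi dv\ne0$ we have $v^*d\lambda\ne0$, so $v^*\lambda$ does not
vanish on any open set there. By~(B) we can therefore choose a disc $U$
and an open set $\mcl O\subset M$ such that $v_M^{-1}(\mcl O)=U$, the map
$v_M$ embeds $U$ in $\mcl O$, and neither $\pi_\xi dv$ nor $v^*\lambda$
has a zero in $U$. Over $U$, the bundle $N/\R\eta_0$ is the normal bundle
of $v_M(U)$ in $M$. The complex line $dv(TU)$ is not contained in $\xi$,
so the projection $\xi\to N$ is an isomorphism.

If $Y$ vanishes along $v_M$, then $v$ is $J_Y$-holomorphic, and
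$\nabla J_Y=\nabla J+\nabla Y$ along $v$. By~\eqref{lin} the normal
operator changes by exactly
\[
\eta\mapsto(\nabla_\eta Y)\circ\pi_\xi dv\circ j\pmod{T\dot\Sigma}.
\]
Here $\nabla_\eta Y$ depends only on $p\eta$. Using a tubular neighborhood
inside $\mcl O$, it can be prescribed to be any compactly supported bundle
map $N/\R\eta_0\to\mcl S_J$. Finally, in a unitary frame $\mcl S_J$
consists of the maps $e\mapsto S\bar e$ with $S$ complex symmetric. So
evaluation at any nonzero vector maps $\mcl S_J$ onto $\xi$, and every $a$
is obtained.
\end{proof}

Let $x$ be a zero of $\Phi$, and write $D=D_x$. Every nonzero linear
functional on $\Hom_G(K,C)$ has the form $\Phi\mapsto\tr(\tau\Phi)$ with
$0\ne\tau\in\Hom_G(C,K)$. Put
\[
T=\iota\tau\rho.
\]
This is a nonzero equivariant operator of finite rank with a smooth
kernel, and $DT=0$, $TD=0$.

Choose a holomorphic coordinate $z=z_1+iz_2$ on $U$, and a complex
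trivialization of $N|U$ in which $\eta_0$ is constant. Denote the fiber,
as a real vector space, by $E$, and its complex structure by $I$.
Evaluation on $\partial_1$ trivializes $\Lambda^{0,1}\otimes N$. On each
sheet of $\varphi^{-1}(U)$ we then have
\[
D=\partial_1+I\partial_2+\text{terms of order zero},
\]
and $p:E\to E/\R\eta_0$ is a constant map, nonzero because $n\ge2$. Let
$T(z,w)$ and $Q(z,w)$ be the $\End(E)$-valued Schwartz kernels of $T$ and
$Q$ for two points of the same sheet. By equivariance they do not depend
on the sheet.

\begin{lemma}\label{flat}
The function $pT(z,w)$ does not vanish to infinite order at any point of
the diagonal of $U\times U$.
\end{lemma}

\begin{proof}
Fix a point $z_0$ of one sheet. Suppose that $\eta$ is in the image of $T$
and that $p\eta$ is flat at $z_0$, meaning that it vanishes there to
infinite order. Then $\eta=g\eta_0+\eta'$ near $z_0$, with $g$ real and
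$\eta'$ flat. Since $D\eta=0$ and $D\eta_0=0$, the section
$(\partial_1g)\eta_0+(\partial_2g)I\eta_0$ is flat, and hence so is $dg$.
Thus $\eta-g(z_0)\varphi^*\eta_0$ is a solution of $D$ that is flat at
$z_0$. By the similarity principle it vanishes on the connected surface
$\dot\Sigma'$, so $\eta$ is $G$-invariant. But the image of $T$ is a
quotient of $C$, and $C^G=0$. Therefore $\eta=0$.

Write $T(z,w)=\sum_\alpha\eta_\alpha(z)\otimes\zeta_\alpha(w)$, where the
$\eta_\alpha$ are a basis of the image and the $\zeta_\alpha$ are linearly
independent solutions of the transposed equation. We have shown that the
Taylor series of the $p\eta_\alpha$ at $z_0$ are linearly independent. So
are those of the $\zeta_\alpha$, again by the similarity principle. Hence
the Taylor series of $pT$ at $(z_0,z_0)$ is not zero.
\end{proof}

\begin{proposition}\label{hessian}
If the zero $x$ of $\Phi$ is a critical point of $\tr(\tau\Phi)$, then the
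Hessian of this function at $x$ has infinite rank.
\end{proposition}

\begin{proof}
At a critical point the Hessian is compatible with restriction to any
smooth family. We use the families of Lemma~\ref{perturb}, along which the
curve is fixed and $D$ changes by $A=\varphi^*(ap)$. By
Proposition~\ref{local},
\[
\tr(\tau\Phi)=-\tr(TA)+\tr(TAQA)+O(\|A\|^3).
\]
The linear term is $-|G|\int_U\tr\bigl(a(z)\,pT(z,z)\bigr)$. It vanishes
for all $a$, so $pT(z,z)=0$ on $U$. The Hessian is the symmetric form
\[
h(a,a')=\tr(TAQA')+\tr(TA'QA)=|G|\int_U\tr\bigl(a\cdot\mcl Ha'\bigr),
\]
where
\begin{equation}\label{H}
(\mcl Ha')(z)=\int_U\Bigl(pQ(z,w)\,a'(w)\,pT(w,z)
 +pT(z,w)\,a'(w)\,pQ(w,z)\Bigr)\,dw
\end{equation}
up to an operator with smooth kernel. That operator collects the terms in
which $z$ and $w$ lie on different sheets.

Suppose that $h$ has finite rank. Then the image of $\mcl H$ is spanned by
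finitely many smooth sections, and by symmetry the kernel of $\mcl H$ is a
linear combination of their tensor products. So $\mcl H$ has a smooth
kernel. We will contradict this by computing its symbol.

Let $k$ be the least order of vanishing of $pT$ at a point of the diagonal,
and let it be attained at $(z_0,z_0)$. We have $k\ge1$, and $k$ is finite
by Lemma~\ref{flat}. All derivatives of order less than $k$ vanish on the
whole diagonal. Hence the leading Taylor term of $pT$ at $(z_0,z_0)$ is
$P(z-w)$, for a nonzero homogeneous polynomial $P$ of degree $k$ with
values in $\Hom(E,E/\R\eta_0)$. The lowest order part of the equation
$pTD=0$ is
\[
\partial_1P+(\partial_2P)I=0.
\]
This determines $P$ from its values on the first axis, and so
\[
P(y)=P_0\,(y_1+Iy_2)^k,\qquad 0\ne P_0\in\Hom(E,E/\R\eta_0).
\]

The principal symbol of $Q$ is the Fourier transform of the fundamental
solution
\[
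F(y)=\frac{y_1-Iy_2}{2\pi(y_1^2+y_2^2)}.
\]
Multiplying a kernel by $(z-w)^\alpha$ differentiates its symbol
$|\alpha|$ times in the fiber variable. It follows that~\eqref{H} is a
classical pseudodifferential operator of order $-1-k$. Its symbol of that
order at $z_0$, applied to $a_0\in\Hom(E/\R\eta_0,E)$, is the Fourier
transform, away from the origin, of
\[
\kappa(y)=pF(y)\,a_0\,P(-y)+P(y)\,a_0\,pF(-y).
\]
Since $\mcl H$ has a smooth kernel, this Fourier transform is supported at
the origin. Thus $\kappa$ is a polynomial for every $a_0$. In other words,
$y_1^2+y_2^2$ divides
\begin{equation}\label{poly}
(-1)^k\,p(y_1-Iy_2)\,a_0\,P(y)-P(y)\,a_0\,p(y_1-Iy_2).
\end{equation}

Complexify $E$, and let $\Pi_\pm=\frac12(1\mp iI)$ be the projections onto
the eigenspaces of $I$. At $y=(1,i)$ the expression~\eqref{poly} must
vanish, while $y_1-Iy_2=2\Pi_+$ and, because $k\ge1$,
$P(y)=2^kP_0\Pi_-$. Therefore
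\[
(-1)^k\,p\Pi_+\,a_0\,P_0\Pi_-=P_0\Pi_-\,a_0\,p\Pi_+ .
\]
Multiplying on the right by $\Pi_-$ gives $p\Pi_+\,a_0\,P_0\Pi_-=0$. This
holds for all real $a_0$, and so for all complex $a_0$. Hence $p\Pi_+=0$
or $P_0\Pi_-=0$. The maps $p$ and $P_0$ are real, and $\Pi_+$ and $\Pi_-$
are conjugate with sum one. So $p=0$ or $P_0=0$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
For generic $J\in\mcl J$, and for all choices of the discrete data, every
triple in $\mcl C_J$ is transversal. In particular:
\begin{enumerate}
\item each $\mcl C_J(K,C)$ is a submanifold of $\mcl C_J$ of codimension
$\dim\Hom_G(K,C)$;
\item if $\mcl C_J(K,C)$ is not empty, then
$\sum_Vt_Vk_Vc_V\le\ind(v)+2r-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are countably many choices of discrete data and of types. For each
one, the set of pairs consisting of a structure $J$ and a triple of that
type with $v$ regular is covered by countably many charts as in
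Proposition~\ref{local}. By Proposition~\ref{hessian}, part~2 of
Lemma~\ref{sard} applies to $\Phi$ in each chart. Remove from $\mcl J$ the
resulting meager sets and the exceptional set of~(A). For the remaining
$J$ every triple is transversal, which gives part~1. The strata are
invariant under translation, so a nonempty one has dimension at least one.
This gives part~2.
\end{proof}

\begin{corollary}\label{maxrank}
Let $J$ be as in Theorem~\ref{main}. For a triple in $\mcl C_J$ and an
irreducible representation $V$, let $r_V$ be the number of points
$q\in\Theta$ at which $g_q$ acts nontrivially on $V$. If
$|i_V|\ge\ind(v)+2r_V-1$, then $k_V=0$ or $c_V=0$.
\end{corollary}

\begin{proof}
Divide the cover by the kernel of the action of $G$ on $V$, and forget the
marked points at which it becomes unbranched. By~\eqref{inv} this preserves
$k_V$ and $c_V$, so we may assume that $r=r_V$. If both multiplicities are
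positive then $t_Vk_Vc_V\ge|i_V|+t_V$, contradicting part~2 of the theorem.
\end{proof}

\section{Regularity and Super-Rigidity}\label{appl}

In this section we combine Theorem~\ref{main} with the index formula. We
first show that curves of low index are immersed. For $n=2$ this is due to
Hutchings and Taubes~[2009]. The proof combines the one-jet argument of Oh
and Zhu~[2009] for closed curves with an argument of Bourgeois~[2006].

\begin{lemma}\label{immersed}
For generic $J$, every simple curve of index at most $2n-2$ is immersed.
\end{lemma}

\begin{proof}
Use a chart~\eqref{chart} with one marked point $z_0$, and put
$f(J,b)=\partial_1v(z_0)\in\R^{2n}$ in local coordinates. It suffices to
show that $df$ is surjective at each zero. Indeed, by Lemma~\ref{sard} the
zeros for generic $J$ then form a manifold of dimension $\ind(v)+2-2n$,
and translation invariance forces this dimension to be positive if there
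are any zeros.

Suppose that a covector $\ell$ annihilates the image of $df$. The
linearization of the Cauchy--Riemann equation in $(v,j,J)$ is
\[
\mcl L(\eta,y,Y)=\mathbf D_v\eta+J\circ dv\circ y
 +Y\circ\pi_\xi dv\circ j,
\]
which we consider in Sobolev spaces of high order. It is surjective even
with $Y=0$, and $\ell(\partial_1\eta(z_0))$ vanishes on its kernel. So
there is a distribution $\zeta$ with
\[
\ell\bigl(\partial_1\eta(z_0)\bigr)=\zeta\bigl(\mcl L(\eta,y,Y)\bigr).
\]
Away from $z_0$ it is a smooth solution of the transpose of $\mathbf D_v$.

Take a small disc of points as in~(B). Varying $Y$ shows that on this disc
$\zeta$ annihilates the $\xi$-valued forms. For a section $\eta$ of $\xi$,
linearizing the identity
$\lambda(dv+J\circ dv\circ j)=v^*\lambda+dv_\R\circ j$ gives
$\lambda(\mathbf D_v\eta)=d\lambda(\eta,dv(\cdot))$. This can be any
one-form supported in the disc, since $\pi_\xi dv$ is injective there. A
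$(0,1)$-form with values in $TW/\xi$ is determined by its
$\lambda$-component, so $\zeta$ vanishes on the disc. By unique
continuation $\zeta$ is supported at $z_0$.

The transpose of $\mathbf D_v$ is elliptic and sends $\zeta$ to a
distribution of order at most one. Hence $\zeta=c\,\delta_{z_0}$ for a
covector $c$. Comparing the coefficients of $\partial_2\eta(z_0)$ gives
$c=0$, and so $\ell=0$.
\end{proof}

For the rest of the paper, $J$ belongs to the residual set on which
Theorem~\ref{main} and Lemma~\ref{immersed} both hold. The numbers $i_V$
are given by Proposition~\ref{index} and are locally constant on
$\mcl C_J$.

\begin{theorem}\label{dense}
Fix a component of $\mcl C_J$ and a subgroup $H\subset G$. On an open dense
subset of full measure of this component,
\begin{equation}\label{obstruction}
\dim\coker\varphi_H^*D_v=\sum_V\frac{\dim V^H}{t_V}\max(0,-i_V).
\end{equation}
If $i_V\ge0$ for all $V$ with $V^H\ne0$, then the covers
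$v\circ\varphi_H$ are regular on this subset. Otherwise none of the covers
$v\circ\varphi_H$ in the component is regular.
\end{theorem}

\begin{proof}
The condition that $k_Vc_V=0$ for all $V$ is open. By Theorem~\ref{main}
its complement is a countable union of submanifolds of positive
codimension. We always have $t_Vc_V\ge\max(0,-i_V)$, with equality when
$k_Vc_V=0$. Now apply~\eqref{inv} and~(C).
\end{proof}

For unbranched covers of curves of index one there is no exceptional set.
Here unbranched means unbranched over $\dot\Sigma$, so the monodromy at the
punctures is arbitrary.

\begin{theorem}\label{rigid}
Formula~\eqref{obstruction} holds for every unbranched cover of every
simple curve of index one. In particular, if the curve is a cylinder with
positive orbit $\gamma_+$ and negative orbit $\gamma_-$, then the cokernel
at its $d$-fold cover has dimension
\[
\sum_{\omega^d=1}\max\bigl(0,\,
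 \beta_{\gamma_-}(\omega)-\beta_{\gamma_+}(\omega)-1\bigr).
\]
\end{theorem}

\begin{proof}
The curve is immersed by Lemma~\ref{immersed}. Part~2 of
Theorem~\ref{main}, with $r=0$, gives $k_Vc_V=0$ for all $V$. For a
cylinder $G$ is cyclic, and its irreducible real representations correspond
to the sets $\{\omega,\bar\omega\}$ of $d$-th roots of unity. They satisfy
$t_V=\dim V$ and
$i_V=\dim V\cdot(1+\beta_{\gamma_+}(\omega)-\beta_{\gamma_-}(\omega))$.
\end{proof}

An elliptic block with rotation number $\theta$ contributes
$\lfloor\theta+t\rfloor+\lfloor\theta-t\rfloor-2\lfloor\theta\rfloor$ to
$\beta_\gamma(e^{2\pi it})$. In the first example of the Introduction this
gives $\beta_{\gamma_-}(\pm i)=0$ and $\beta_{\gamma_-}(-1)=2$, and hence
the dimensions stated there.

We call a simple immersed curve $v$ of index one \emph{super-rigid} if, for
every connected branched cover $\varphi$, the kernel of $\varphi^*D_v$
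consists only of the infinitesimal translations. This cannot hold for all
such curves: by Proposition~\ref{index}, an unbranched cover of degree $d$
of one with hyperbolic ends has index $d$. Planes have no unbranched covers
of higher degree, and for them there is a positive result.

\begin{theorem}\label{hyp}\mbox{}
\begin{enumerate}
\item Every unbranched cover of a simple immersed curve with hyperbolic
asymptotic orbits is regular.
\item If all closed Reeb orbits are hyperbolic and none is contractible,
then every nontrivial cylinder has positive index, and those of index at
most $2n-2$ are regular.
\item If $\dim M\ge7$, then every simple plane of index one with a
hyperbolic asymptotic orbit is super-rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
The Galois closure of an unbranched cover is unbranched. In part~1 we
therefore have $i_V=\dim V\cdot\ind(v)\ge\ind(v)\ge1$ for all $V$. Thus
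$k_V>0$, and Corollary~\ref{maxrank} gives $c_V=0$.

In part~2, a nontrivial cylinder $u$ covers a simple curve $v$ of genus zero
with at most two punctures. There are no planes, so $v$ is a cylinder and
the cover is unbranched, of degree $d$ say. Then $\ind(u)=d\ind(v)\ge1$. If
$\ind(u)\le2n-2$ then $v$ is immersed by Lemma~\ref{immersed}, and part~1
applies.

In part~3 the plane is immersed, and by~\eqref{inv} it is enough to consider
Galois covers. Let $V$ be nontrivial and irreducible, and put
$\sigma=\sum_{q\in\Theta}\codim V^{g_q}$. Clearly $\sigma\ge r_V$. Since the
plane is simply connected, the monodromies $g_q$, $q\in\Theta$, along a
standard system of loops generate $G$. Their fixed spaces therefore meet
only in zero, so $\sigma\ge\dim V$. As $n\ge4$,
\[
i_V=\dim V-(n-1)\sigma\le-2\sigma .
\]
Hence $c_V>0$ and $|i_V|\ge2r_V$, and Corollary~\ref{maxrank} gives $k_V=0$.
It follows that $K=K^G\cong\ker D_v$, which is the line of infinitesimal
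translations.
\end{proof}

\end{document}
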